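\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{\sc Theorem}
\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{cor}{\sc Corollary}
\newtheorem{defn}{\sc Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\uh}{\overline{u}}

\title{Stable Matching with Mistaken Agents:\\ A Short Proof by Random Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artemov, Che and He showed that every regular robust equilibrium of a large market run by Deferred Acceptance is asymptotically stable: applicants may misreport, yet almost all of them obtain their favorite feasible college. We give a one-page proof that requires no convergence of cutoffs. Regularity supplies a random sample of truthful applicants, and Hoeffding's lemma shows that this sample represents the population at all cutoffs at once. The proof dispenses with the full-support assumption and yields an explicit bound for finite markets.
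\end{abstract}

\section{Introduction}

The case for the applicant-proposing Deferred Acceptance mechanism (DA) rests on two facts. Truth-telling is a dominant strategy \citep{DF,Roth}, and truthful reports produce a stable matching \citep{GS}. In practice, however, many applicants submit dominated lists. Does stability survive if applicants avoid only those mistakes that are costly?

\citet{ACH} (ACH, hereafter) show that it does in large markets. They call a strategy profile a \emph{robust equilibrium} if the gains from deviating vanish as the market grows, and \emph{regular} if every applicant tells the truth with probability at least some $\gamma>0$. Their main theorem, Theorem~2 of their paper, says that under any regular robust equilibrium the fraction of applicants who obtain their favorite feasible college converges to one.

The difficulty is that a college may be feasible for an applicant and still be unobtainable. By applying to it she can set off a chain of rejections that raises its admission cutoff above her score, and Example~1 of ACH shows that this can happen in markets of any size. ACH therefore prove that, along a subsequence, cutoffs converge uniformly over unilateral deviations. They extract a limit demand function by the Arzel\`a--Ascoli theorem, prove uniform convergence of the random demands, invoke uniqueness of the stable matching in the limit economy, and track both the applicant- and college-proposing algorithms round by round. We know of no other published proof of the theorem.

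Our proof omits all of these steps. Think of each applicant as tossing a coin that, with probability $\gamma$, tells her to be truthful. The applicants so selected form a random sample, and each of them obtains her favorite feasible college. In equilibrium, the whole population does almost as well as the sample. The sample also has almost the same opportunities as the whole population. This holds wherever the cutoffs fall, because with $k$ applicants and $C$ colleges there are at most $(k+1)^C$ ways to draw them. So the population as a whole must be using its opportunities almost fully.

The complete proof is Appendix~\ref{app:main}. It uses one property of DA, verified in Appendix~\ref{app:DA}, and one standard tool, Hoeffding's lemma. It establishes ACH's theorem under weaker assumptions, and with an error bound for each finite market (Proposition~\ref{prop:bound}). We do not revisit ACH's Theorem~1, which is a separate construction of equilibria with widespread misreporting.

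\paragraph{Other Related Literature.}
The model, the solution concept and the theorem are due to ACH. The description of stable matchings by cutoffs follows \citet{AL}. \citet{FGH} obtain asymptotic stability along a sequence of equilibria with application costs, and \citet{CHH} extend the analysis of robust equilibria to priorities with lotteries. \citet{Kalai} and \citet{DK} prove hindsight stability in large games under continuity conditions on payoffs, which DA does not satisfy.

Two existing ideas lie behind our argument. The first is to evaluate a deviation by looking at agents who already make that report. \citet{AB} use it to derive strategy-proofness in the large from envy-freeness, and \citet{FLP} and \citet{AS} show in a related spirit that independent noise limits the influence of most players. The second is to count the patterns that a family of prices can induce on a finite population and to take a union bound over them. It goes back to \citet{VC} and is applied to market prices by \citet{DH}, \citet{AWY} and \citet{Hsu}. Our Lemma~\ref{lem:sample} is an instance of the standard maximal inequality for a finite class \citep{Massart}. What we add is the observation that regularity provides the sample, so that these ideas prove the theorem without any control of the cutoffs.

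\medskip
Section~\ref{sec:model} sets out the model and Section~\ref{sec:results} states the results. Section~\ref{sec:sketch} explains the proof, Section~\ref{sec:implications} records what else follows, and Section~\ref{sec:conclusion} concludes. Formal proofs are in the appendices.

\section{Model Primitives}\label{sec:model}

The economy $F^k$ has $k$ applicants and $C$ colleges. Each college has a positive integer capacity. Applicant $i$ privately observes her type
\[
\theta_i=(u_i,s_i)\in\Theta=[\underline u,\uh]^C\times[0,1]^C,\qquad \uh>0,
\]
where $u_{i,c}$ is her utility from college $c$ and $s_{i,c}$ is her score there. Colleges prefer higher scores. Remaining unassigned yields utility zero. Types are drawn independently from a distribution $\eta$ under which each score is atomless, so that almost surely no college faces a tie.\footnote{ACH assume in addition that $\eta$ has a density with full support, possibly with a single score common to all colleges, and that capacities are proportional to $k$. Theorem~\ref{thm:main} needs neither assumption.}

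Each applicant submits a rank-order list (ROL) of some of the colleges, and DA computes the matching. The truthful ROL $\rho(\theta)$ lists the colleges of positive utility from best to worst, with any ties broken by a fixed rule. Always submitting it is called truth-telling (TT). A strategy $\sigma_i$ is a measurable map from types to lotteries over ROLs, and applicants randomize independently. A profile $\sigma=(\sigma_1,\sigma_2,\dots)$ may be asymmetric, and its first $k$ entries $\sigma^k$ are played in $F^k$. The profile is \emph{$\gamma$-regular} if $\sigma_i(\theta)$ puts probability at least $\gamma$ on $\rho(\theta)$ for all $i$ and $\theta$. It is \emph{regular} if it is $\gamma$-regular for some $\gamma>0$.

Given a matching, the \emph{cutoff} of a college is the lowest score it admits if it is full, and zero otherwise. College $c$ is \emph{feasible} for type $\theta=(u,s)$ at a cutoff vector $p\in[0,1]^C$ if $s_c\ge p_c$. The value of her best feasible option, which may be to remain unassigned, is
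\[
v(\theta,p):=\max\bigl(\{0\}\cup\{u_c: s_c\ge p_c\}\bigr)\in[0,\uh].
\]
Let $P$ be the random vector of cutoffs produced by DA. Let $U_i$ be the utility that applicant $i$ receives, and let $V_i:=v(\theta_i,P)$. All three depend on $k$. Applicant $i$ obtains her favorite feasible option exactly when $U_i=V_i$, and we call $V_i-U_i$ her \emph{regret}.

DA gives every applicant the first feasible college on her submitted ROL, and leaves her unassigned if there is none (Appendix~\ref{app:DA}). Hence
\begin{equation}\label{eq:DA}
U_i\le V_i,\quad\text{with equality if $i$ submits $\rho(\theta_i)$.}
\end{equation}

\section{Analysis of Robust Equilibria}\label{sec:results}

The following two definitions are ACH's.

\begin{defn}
A profile $\sigma$ is a \textbf{robust equilibrium} if, for each $\epsilon>0$ and all sufficiently large $k$, $\sigma^k$ is an interim $\epsilon$-Bayes Nash equilibrium of $F^k$. That is, no type of any applicant can raise her expected utility by more than $\epsilon$ by deviating.
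\end{defn}

\begin{defn}
A profile $\sigma$ is \textbf{asymptotically stable} if the fraction of applicants in $F^k$ who obtain their favorite feasible option at the realized cutoffs, $\frac1k\sum_{i=1}^k\I\{U_i=V_i\}$, converges to one in probability.
\end{defn}

\begin{thm}[ACH, Theorem 2]\label{thm:main}
Every regular robust equilibrium is asymptotically stable.
\end{thm}

ACH also conclude that the outcome is close to the truthful one. This companion result does call for a support condition. Let $B(c,a,b)$ be the set of types whose truthful ROL begins with $c$ and whose scores all lie in $(a,b)$. Say that $\eta$ is \emph{rich} if the numbers $0,u_1,\dots,u_C$ are almost surely distinct and $\eta(B(c,a,b))>0$ for all $c$ and all $0\le a<b\le1$. ACH's assumptions imply richness, including in the case of a common score.

\begin{cor}[ACH, Corollary 2]\label{cor:outcome}
Let $\eta$ be rich and let $\sigma$ be a regular robust equilibrium. The fraction of applicants who have the same match under $\sigma$ as when everyone plays TT converges to one in probability.
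\end{cor}

The short additional argument for the corollary is in Appendix~\ref{app:rich}. It plays no part in the proof of the theorem.

\section{Proof Sketch: Random Sampling and Asymptotic Stability}\label{sec:sketch}

The theorem follows from a bound on average regret in a single finite economy.

\begin{prop}\label{prop:bound}
Suppose that $\sigma^k$ is $\gamma$-regular, with $\gamma>0$, and that no applicant can raise her ex ante expected utility by more than $\epsilon$ by switching to TT. Then
\begin{equation}\label{eq:bound}
\frac1k\sum_{i=1}^k\E[V_i-U_i]\;\le\;\epsilon+\frac{\uh}{\gamma}\sqrt{\frac{C\ln(k+1)}{2k}}.
\end{equation}
\end{prop}

Let $Z_i=1$ if applicant $i$'s coin tells her to be truthful, and $Z_i=0$ otherwise. The proof is the chain
\[
\E\,\frac1k\sum_i V_i
\;\approx\;\E\,\frac1{\gamma k}\sum_i Z_iV_i
\;=\;\E\,\frac1{\gamma k}\sum_i Z_iU_i
\;\le\;\E\,\frac1k\sum_i U_i+\epsilon .
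\]
The equality is \eqref{eq:DA}. The inequality is the equilibrium condition, because conditioning on $Z_i=1$ is the same as having $i$ deviate to TT. Any rejection chain that her deviation might start is already included in this conditional expectation.

The first step needs care, since the cutoffs, and hence $V_i$, depend on the coins. We deal with this by allowing the cutoffs to be chosen in the worst possible way after the coins are seen. Only polynomially many choices are distinguishable, and for each of them a sampling error of a given size is exponentially unlikely. This produces the second term in \eqref{eq:bound}.

Finally, regret is nonnegative, and few applicants are nearly indifferent between two options. Small average regret therefore means that few applicants have any regret at all.

\section{Implications for Market Design Research}\label{sec:implications}

\paragraph{Finite Markets.}
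Write $b$ for the right side of \eqref{eq:bound}. If $\eta$ has a bounded density, there is a constant $L$ such that, for all $\delta>0$, the probability that two of an applicant's options are within $\delta$ in utility is at most $L\delta$. Inequality \eqref{eq:fraction} below then bounds the expected fraction of applicants who miss their favorite feasible option by $2\sqrt{Lb}$. For average regret to vanish, $C$ and $\gamma$ need not be fixed. It suffices that $\epsilon\to0$ and $C\ln k/(\gamma^2k)\to0$.

\paragraph{Other Environments.}
The proof of Proposition~\ref{prop:bound} uses only \eqref{eq:DA} and the independence of the coins. It therefore applies unchanged to any mechanism that is stable with respect to the submitted ROLs, and to any joint distribution of types without ties in scores. It also applies when applicants observe one another's types, or learn their own scores only after applying. At this level of generality regularity cannot be dropped: ACH's Example~1 is an exact equilibrium in which a third of the applicants miss their favorite feasible college.

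\paragraph{Weaker Regularity.}
ACH remark in a footnote that it is enough for a positive mass of applicants to be truthful with some probability. If this means that each applicant has a chance $\gamma$ of being a truthful type, then that type is our event $Z_i=1$. It may instead mean that some applicants are never truthful. To cover this reading as well, call $\sigma$ \emph{weakly regular} if $\sigma_i(\theta)$ puts probability at least $\gamma_i\ge0$ on $\rho(\theta)$ for all $i$ and $\theta$, where $\liminf_k\frac1k\sum_{i\le k}\gamma_i>0$. The lemma used for Corollary~\ref{cor:outcome} handles this case in a few more lines.

\begin{prop}\label{prop:weak}
If $\eta$ is rich, then Theorem~\ref{thm:main} and Corollary~\ref{cor:outcome} hold for weakly regular robust equilibria.
\end{prop}

\section{Conclusion}\label{sec:conclusion}

Asymptotic stability with mistaken agents can be established without showing that applicants are price-takers. It is enough that all applicants face the same cutoffs, that a random sample of them is truthful, and that no one gains much from joining the sample. Full support enters only in the further results, such as the identification of the limiting outcome.

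\appendix

\section{The Deferred-Acceptance Mechanism}\label{app:DA}

In each round of DA, every applicant who is not currently held applies to the first college on her ROL that has not yet rejected her, if there is one. Each college keeps the highest-scoring of its new and held applicants, up to its capacity, and rejects the others. The matching is final when a round has no rejections.

An applicant's assigned college is feasible for her by the definition of cutoffs. Any college that she lists earlier, or any listed college if she is unassigned, has rejected her. From that round on it is full of applicants with higher scores, so it is not feasible for her. Thus she receives the first feasible college on her ROL, if there is one, and \eqref{eq:DA} follows.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We use Hoeffding's lemma \citep{Hoeffding}: if $Y$ has mean zero and takes values in an interval of length $\ell$, then $\E e^{\lambda Y}\le e^{\lambda^2\ell^2/8}$ for all real $\lambda$.

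\begin{lem}\label{lem:sample}
Fix types $\theta_1,\dots,\theta_k$, and let $Z_1,\dots,Z_k$ be independent Bernoulli$(\gamma)$ variables. Then
\[
\E\max_{p\in[0,1]^C}\sum_{i=1}^k(\gamma-Z_i)\,v(\theta_i,p)\;\le\;\uh\sqrt{\frac{kC\ln(k+1)}{2}}.
\]
\end{lem}

\begin{proof}
As $p_c$ varies, the set $\{i:s_{i,c}\ge p_c\}$ takes at most $k+1$ values. So the vector $(v(\theta_i,p))_{i\le k}$ takes at most $(k+1)^C$ values $w\in[0,\uh]^k$. Put $X_w=\sum_i(\gamma-Z_i)w_i$. For $\lambda>0$, Jensen's inequality, independence and Hoeffding's lemma give
\[
\exp\Bigl(\lambda\,\E\max_wX_w\Bigr)\le\sum_w\E e^{\lambda X_w}\le(k+1)^Ce^{\lambda^2k\uh^2/8}.
\]
Take logarithms, divide by $\lambda$, and set $\lambda=\sqrt{8C\ln(k+1)/(k\uh^2)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
By regularity, $\sigma_i$ is a mixture of TT, with weight $\gamma$, and some strategy $\tau_i$, with weight $1-\gamma$. Generate play as follows. Draw independent Bernoulli$(\gamma)$ coins $Z_1,\dots,Z_k$, independently of the types. Applicant $i$ submits $\rho(\theta_i)$ if $Z_i=1$ and draws her ROL from $\tau_i(\theta_i)$ otherwise.

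Conditional on $Z_i=1$, the types have their original distribution, applicant $i$ plays TT, and every $j\ne i$ plays $\sigma_j$. So $\E[U_i\mid Z_i=1]$ is $i$'s expected utility from switching to TT. By hypothesis and \eqref{eq:DA},
\[
\E U_i+\epsilon\;\ge\;\E[U_i\mid Z_i=1]\;=\;\frac{\E[Z_iU_i]}{\gamma}\;=\;\frac{\E[Z_iV_i]}{\gamma}.
\]
Hence $\E[V_i-U_i]\le\epsilon+\E[(\gamma-Z_i)V_i]/\gamma$. Average over $i$, recalling that $V_i=v(\theta_i,P)$ with the same $P$ for all $i$:
\[
\frac1k\sum_{i=1}^k\E[V_i-U_i]\;\le\;\epsilon+\frac1{\gamma k}\,\E\max_{p\in[0,1]^C}\sum_{i=1}^k(\gamma-Z_i)\,v(\theta_i,p).
\]
The coins are independent of the types, so Lemma~\ref{lem:sample} applies conditionally on the types and gives \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sigma$ be a regular robust equilibrium. For each $\epsilon>0$, integrating the interim condition over types shows that Proposition~\ref{prop:bound} applies for all large $k$. So expected average regret tends to zero.

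Let $g(\theta)>0$ be the smallest positive difference between two of the numbers $0,u_1,\dots,u_C$, with $g(\theta)=1$ if they are all equal. Regret is either zero or at least $g(\theta_i)$. Therefore, for every $\delta>0$,
\begin{equation}\label{eq:fraction}
\E\Bigl[\frac1k\sum_{i=1}^k\I\{U_i\ne V_i\}\Bigr]\;\le\;\eta(g<\delta)+\frac1\delta\cdot\frac1k\sum_{i=1}^k\E[V_i-U_i].
\end{equation}
Let $k\to\infty$ and then $\delta\to0$. Since $g>0$ everywhere, $\eta(g<\delta)\to0$, so the left side tends to zero. Markov's inequality gives convergence in probability.
\end{proof}

\section{Proofs of the Further Results}\label{app:rich}

Let $\eta$ be rich and $\sigma$ weakly regular. Draw types, coins and ROLs as above, now once for all $i\in\mathbb N$ and with $\Pr(Z_i=1)=\gamma_i$. Economy $F^k$ uses the first $k$ draws. Almost surely, both of the following hold.
\begin{enumerate}
\item[(i)] For every $c$ and all intervals $I_k$ whose lengths tend to zero, only $o(k)$ applicants $i\le k$ have $s_{i,c}\in I_k$.
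\item[(ii)] For every $c$ and all rationals $0\le a<b\le1$, the fraction of applicants $i\le k$ with $Z_i=1$ and $\theta_i\in B(c,a,b)$ has a positive lower limit.
\end{enumerate}
Indeed, (i) follows from the Glivenko--Cantelli theorem because scores are atomless, and (ii) follows from the strong law of large numbers for independent indicators. The next lemma adapts to finite markets the uniqueness argument of \citet{AL} for a continuum economy with full support.

\begin{lem}\label{lem:close}
Fix a realization satisfying (i) and (ii). Along any sequence of sizes $k\to\infty$, let $\mu^k$ and $\nu^k$ be matchings in $F^k$ with cutoffs $P^k$ and $Q^k$. Suppose that all but $o(k)$ applicants have a list, equal to $\rho(\theta_i)$ if $Z_i=1$, such that each of the two matchings gives her the first college on it that is feasible at that matching's cutoffs (or nothing, if there is none). Then $\lVert P^k-Q^k\rVert\to0$ in the sup norm.
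\end{lem}

\begin{proof}
Otherwise, pass to a subsequence with $P^k\to p$ and $Q^k\to q\ne p$. By symmetry we may assume that $A=\{c:q_c>p_c\}$ is nonempty. By (i), all but $o(k)$ applicants have the same feasible colleges at $P^k$ as at $p$, and the same at $Q^k$ as at $q$. Set aside the $o(k)$ exceptions to this statement and to the hypothesis.

Any remaining applicant assigned to $A$ by $\nu^k$ is assigned to $A$ by $\mu^k$: in passing from $q$ to $p$, her college stays feasible and no college outside $A$ becomes feasible. Now choose $c\in A$ with the smallest $q_c$, and rationals $a,b$ with $p_c<a<b<q_c$. A remaining applicant with $Z_i=1$ and $\theta_i\in B(c,a,b)$ is assigned to $c$ by $\mu^k$, but has no feasible college in $A$ under $\nu^k$. By (ii), such applicants make up a nonvanishing fraction.

So for large $k$, the colleges in $A$ admit strictly more applicants under $\mu^k$ than under $\nu^k$. But for large $k$ their cutoffs under $\nu^k$ are positive, so they are already full under $\nu^k$. This is a contradiction.
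\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:outcome}]
By asymptotic stability, every subsequence has a further subsequence along which, almost surely, all but $o(k)$ applicants have $U_i=V_i$. Since utilities have no ties, each of these applicants receives the first feasible college on $\rho(\theta_i)$, if there is one. The same is true of every applicant when all play TT. By Lemma~\ref{lem:close} with the truthful lists, the distance between the two cutoff vectors tends to zero. By (i), all but $o(k)$ applicants then have the same feasible colleges under both matchings, and hence the same match. As the initial subsequence was arbitrary, convergence in probability follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Let $P^k$ be the cutoffs under $\sigma^k$. Let $P^k_{(i)}$ and $U_i'$ be the cutoffs and $i$'s utility when her ROL alone is replaced by $\rho(\theta_i)$. Apply Lemma~\ref{lem:close} with the submitted lists, choosing for each $k$ the deviator who moves the cutoffs most. This gives $d_k:=\max_{i\le k}\lVert P^k_{(i)}-P^k\rVert\to0$ almost surely.

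Let $N_k$ be the number of applicants with $|s_{i,c}-P_c^k|\le d_k$ for some $c$. By (i) and bounded convergence, $\E N_k/k\to0$. Every other applicant has the same feasible colleges at $P^k_{(i)}$ as at $P^k$, so that $U_i'=V_i$ by \eqref{eq:DA}. For all applicants, $V_i-U_i'\le\uh$. Therefore
\[
\frac1k\sum_{i=1}^k\E[V_i-U_i]\;\le\;\frac1k\sum_{i=1}^k\E[U_i'-U_i]+\frac{\uh\,\E N_k}{k}.
\]
In a robust equilibrium the right side has upper limit at most zero, and \eqref{eq:fraction} gives asymptotic stability as before. The proof of Corollary~\ref{cor:outcome} used only asymptotic stability and weak regularity, so it applies as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Agrawal et~al.(2014)]{AWY}
Agrawal, S., Z.~Wang, and Y.~Ye (2014): ``A Dynamic Near-Optimal Algorithm for Online Linear Programming,'' \emph{Operations Research}, 62, 876--890.

\bibitem[Al-Najjar and Smorodinsky(2000)]{AS}
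Al-Najjar, N.~I., and R.~Smorodinsky (2000): ``Pivotal Players and the Characterization of Influence,'' \emph{Journal of Economic Theory}, 92, 318--342.

\bibitem[Artemov, Che and He(2022)]{ACH}
Artemov, G., Y.-K.~Che, and Y.~He (2022): ``Stable Matching with Mistaken Agents,'' arXiv:2207.13939. Published in \emph{Journal of Political Economy Microeconomics} (2023). Our numbering follows the arXiv version.

\bibitem[Azevedo and Budish(2019)]{AB}
Azevedo, E.~M., and E.~Budish (2019): ``Strategy-proofness in the Large,'' \emph{Review of Economic Studies}, 86, 81--116.

\bibitem[Azevedo and Leshno(2016)]{AL}
Azevedo, E.~M., and J.~D.~Leshno (2016): ``A Supply and Demand Framework for Two-Sided Matching Markets,'' \emph{Journal of Political Economy}, 124, 1235--1268.

\bibitem[Che et~al.(2023)]{CHH}
Che, Y.-K., D.~W.~Hahm, and Y.~He (2023): ``Leveraging Uncertainties to Infer Preferences: Robust Analysis of School Choice,'' working paper.

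\bibitem[Deb and Kalai(2015)]{DK}
Deb, J., and E.~Kalai (2015): ``Stability in Large Bayesian Games with Heterogeneous Players,'' \emph{Journal of Economic Theory}, 157, 1041--1055.

\bibitem[Devanur and Hayes(2009)]{DH}
Devanur, N.~R., and T.~P.~Hayes (2009): ``The Adwords Problem: Online Keyword Matching with Budgeted Bidders under Random Permutations,'' \emph{Proceedings of the 10th ACM Conference on Electronic Commerce}, 71--78.

\bibitem[Dubins and Freedman(1981)]{DF}
Dubins, L.~E., and D.~A.~Freedman (1981): ``Machiavelli and the Gale--Shapley Algorithm,'' \emph{American Mathematical Monthly}, 88, 485--494.

\bibitem[Fack et~al.(2019)]{FGH}
Fack, G., J.~Grenet, and Y.~He (2019): ``Beyond Truth-Telling: Preference Estimation with Centralized School Choice and College Admissions,'' \emph{American Economic Review}, 109, 1486--1529.

\bibitem[Fudenberg et~al.(1998)]{FLP}
Fudenberg, D., D.~Levine, and W.~Pesendorfer (1998): ``When Are Nonanonymous Players Negligible?'' \emph{Journal of Economic Theory}, 79, 46--71.

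\bibitem[Gale and Shapley(1962)]{GS}
Gale, D., and L.~S.~Shapley (1962): ``College Admissions and the Stability of Marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.

\bibitem[Hoeffding(1963)]{Hoeffding}
Hoeffding, W. (1963): ``Probability Inequalities for Sums of Bounded Random Variables,'' \emph{Journal of the American Statistical Association}, 58, 13--30.

\bibitem[Hsu et~al.(2016)]{Hsu}
Hsu, J., J.~Morgenstern, R.~Rogers, A.~Roth, and R.~Vohra (2016): ``Do Prices Coordinate Markets?'' \emph{Proceedings of the 48th ACM Symposium on Theory of Computing}; arXiv:1511.00925.

\bibitem[Kalai(2004)]{Kalai}
Kalai, E. (2004): ``Large Robust Games,'' \emph{Econometrica}, 72, 1631--1665.

\bibitem[Massart(2000)]{Massart}
Massart, P. (2000): ``Some Applications of Concentration Inequalities to Statistics,'' \emph{Annales de la Facult\'e des Sciences de Toulouse}, 9, 245--303.

\bibitem[Roth(1982)]{Roth}
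Roth, A.~E. (1982): ``The Economics of Matching: Stability and Incentives,'' \emph{Mathematics of Operations Research}, 7, 617--628.

\bibitem[Vapnik and Chervonenkis(1971)]{VC}
Vapnik, V.~N., and A.~Ya.~Chervonenkis (1971): ``On the Uniform Convergence of Relative Frequencies of Events to Their Probabilities,'' \emph{Theory of Probability and Its Applications}, 16, 264--280.

\end{thebibliography}

\end{document}
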